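# Short proofs of Kammeyer's theorems on the $L^2$-invariants of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammeyer proved that lattices in semisimple Lie groups of positive even deficiency have vanishing $L^2$-torsion. He also gave a bound for the middle Novikov–Shubin invariant of arithmetic groups of $\mathbb Q$-rank one. We give short proofs of both results, each in a stronger form. The first proof uses the Margulis lemma in place of arithmeticity and the Borel–Serre compactification. The second cuts off low-energy forms of the symmetric space and improves the bound to half the deficiency.

## 1. Introduction

Let $G$ be a connected semisimple linear Lie group with maximal compact subgroup $K$. Put $X=G/K$ and $n=\dim X$. The *deficiency* of $G$ is
$$\delta=\delta(G)=\operatorname{rank}_{\mathbb C}G-\operatorname{rank}_{\mathbb C}K.$$
The dimension and rank of a reductive group have the same parity, so $n\equiv\delta \pmod 2$.

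We follow the conventions of [K] and [L]. Let $\Gamma$ be a group with a finite classifying space, and let $F_p$ be the spectral density function of its cellular Laplacian in degree $p$. In the absence of a spectral gap,
$$\widetilde\alpha_p(\Gamma)=\liminf_{\lambda\to0^+}\frac{\log(F_p(\lambda)-F_p(0))}{\log\lambda}.$$
A finite based free $\mathbb Z\Gamma$-complex $(E,\partial)$ is *$\det$-$L^2$-acyclic* if its $L^2$-Betti numbers vanish and its differentials have positive Fuglede–Kadison determinant, taken on the orthogonal complement of the kernel. Its $L^2$-torsion is then
$$\rho^{(2)}(E)=-\sum_p(-1)^p\log\det\partial_p.$$
The virtual torsion of a group is the torsion of a $\det$-$L^2$-acyclic subgroup of finite index, divided by the index.

### Results

The paper [K] has two main theorems, and we prove both. The first statement below is its Theorem 1.2.

**Theorem A.** *If $\delta(G)$ is positive and even, then every lattice $\Gamma\subset G$ is virtually $\det$-$L^2$-acyclic and $\rho^{(2)}_{\rm virt}(\Gamma)=0$.*

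We deduce it from a statement that involves no Lie group.

**Theorem A′.** *Let $M$ be a connected, oriented, complete Riemannian manifold of even dimension and finite volume, with sectional curvature in $[-1,0]$. Suppose that $\Gamma=\pi_1M$ is residually finite, has a finite classifying space, and has vanishing $L^2$-Betti numbers. Then $\Gamma$ is $\det$-$L^2$-acyclic and $\rho^{(2)}(\Gamma)=0$.*

The next statement contains Theorem 1.1 of [K]. For a rational parabolic subgroup $\mathbf P$, let $N_P$ be the real points of its unipotent radical, and let $d(N_P)$ be the degree of polynomial growth of $N_P$. Let $M_{\mathbf P}$ be the real points of the usual complement to the maximal central $\mathbb Q$-split torus in the Levi quotient.

**Theorem B.** *Let $\mathbf G$ be a connected semisimple linear algebraic $\mathbb Q$-group of $\mathbb Q$-rank one, with $\delta=\delta(\mathbf G(\mathbb R))>0$. Every arithmetic subgroup $\Gamma\subset\mathbf G(\mathbb Q)$ satisfies*
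$$\widetilde\alpha_p(\Gamma)\le\frac\delta2\qquad\text{for }\ \frac{n-\delta}2\le p\le\frac{n+\delta}2.$$
*In particular, for $q=\lfloor n/2\rfloor$ and every proper rational parabolic subgroup $\mathbf P$,*
$$\widetilde\alpha_q(\Gamma)\le\tfrac12\bigl(\delta(M_{\mathbf P})+d(N_P)\bigr).$$

### Previous work and what is new

For uniform lattices, Olbrich [O] computed all these invariants. For cusped hyperbolic 3-manifolds, Lott and Lück [LL] bounded the Novikov–Shubin invariants. In the generality above, the only earlier proofs I know are those in [K].

Kammeyer's proof of Theorem A reduces to irreducible lattices and applies Margulis arithmeticity. It then fibres the closed faces of the Borel–Serre compactification by nilmanifolds, applies Wegner's vanishing theorem and a fibration formula, and inducts over the strata. The recent combination formula of Hughes and Lück [HL] organizes inductions of this kind, but it requires a cocompact complex and finite models for the stabilizers.

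Our proof uses none of these tools. We show that the $L^2$-torsion of a complex vanishes if the complex becomes acyclic when all elements $1-\gamma$ are inverted. This is a homological condition, so it can be checked on an infinite cover of the thin part by convex sets, with no finiteness assumption on the pieces.

Kammeyer's bound is $\widetilde\alpha_q(\Gamma)\le\delta(M_{\mathbf P})+d(N_P)$. His argument passes to the Borel–Serre boundary. There it combines Olbrich's theorem with Rumin's theorem on graded nilpotent groups, a proportionality principle and a product formula. We use only Olbrich's theorem from this list, and we never compute an invariant of the boundary.

The new contributions are the two proofs, the generality of Theorem A′, and the bound $\delta/2$. For the lattices in $\mathrm{SL}(4,\mathbb R)$ constructed in [K], the estimate $\widetilde\alpha_4\le4$ becomes $\widetilde\alpha_4\le\frac12$.

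Several ideas are borrowed. Inverting elements of determinant one, together with the inequality $\det\ge1$, comes from Wegner [W]. Lemma 1 uses the linearization trick of Higman and Cohn. Passing to powers of short elements is standard in thin-part arguments; see [AN]. Poincaré duality is the source of the vanishing in [K] as well. Estimating spectral densities by test forms is the variational method of [GS].

### Standard facts about lattices

A lattice $\Gamma\subset G$ is finitely generated and linear. It is therefore residually finite (Malcev) and virtually torsion-free (Selberg). For torsion-free $\Gamma$ we use two classical facts.

* The manifold $\Gamma\backslash X$ is the interior of a compact manifold with possibly empty boundary [BGS, §13]. So $\Gamma$ has a finite classifying space.
* If $\delta>0$, all $L^2$-Betti numbers of $\Gamma$ vanish [B3, CG].

Theorem A now follows from Theorem A′. Pass to a torsion-free subgroup $\Gamma'$ of finite index, take $M=\Gamma'\backslash X$, and rescale the metric. This manifold is orientable because $G$ is connected, and even-dimensional because $\delta$ is even.

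## 2. Vanishing of the torsion

Let $M$ and $\Gamma$ be as in Theorem A′. In this section $X\cong\mathbb R^n$ denotes the universal cover of $M$. The group $\Gamma$ is torsion-free. We use three general results.

**(T1) The Margulis lemma** [BGS]. There are $\varepsilon_0>0$ and $m\in\mathbb N$ such that, for every $x\in X$, the group generated by $\{\gamma\in\Gamma: d(x,\gamma x)<\varepsilon_0\}$ has a nilpotent subgroup of index at most $m$.

**(T2) Integrality** [S], [L, Chapter 13]. Since $\Gamma$ is residually finite, every matrix over $\mathbb Z\Gamma$ has $\det\ge1$. In particular, every $L^2$-acyclic finite based free complex is $\det$-$L^2$-acyclic.

**(T3) Unbounded determinants** [HS, Lemma 2.3 and Propositions 2.5, 2.6]. The operators $A$ affiliated with $\mathcal N(\Gamma)$ that satisfy $\operatorname{tr}\log^+|A|<\infty$ form an algebra $\mathcal A$. An injective square matrix over $\mathcal N(\Gamma)$ with positive determinant is invertible over $\mathcal A$. The map $\det A=\exp\operatorname{tr}\log|A|$ is a homomorphism $\mathrm{GL}_k(\mathcal A)\to(0,\infty)$.

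We use the unnormalized trace on matrices, so $\det(A\oplus B)=\det A\det B$. A block matrix $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ is conjugate to its square, so it has determinant $1$.

### A homological criterion

Every $\gamma\ne1$ has infinite order, and hence
$$\det(1-\gamma)=\exp\int_0^1\log|1-e^{2\pi i\theta}|\,d\theta=1.$$
Let $\mathcal R\subset\mathcal A$ be the subring generated by $\mathbb Z\Gamma$ and all $(1-\gamma)^{-1}$ with $\gamma\neq1$.

**Lemma 1.** *Every $A\in\mathrm{GL}_k(\mathcal R)$ has $\det A=1$.*

*Proof.* Consider matrices of the form $BT^{-1}C$, where $B,T,C$ have entries in $\mathbb Z\Gamma$ and $T$ is upper triangular with diagonal entries of the form $1$ or $1-\gamma$, $\gamma\ne1$. Such a $T$ has determinant $1$.

This class contains all matrices over $\mathbb Z\Gamma$ and all $(1-\gamma)^{-1}$. It is closed under sums, by using $T\oplus T'$. It is closed under products because
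$$BT^{-1}C\cdot B'T'^{-1}C'=\begin{pmatrix}B&0\end{pmatrix}\begin{pmatrix}T&-CB'\\0&T'\end{pmatrix}^{-1}\begin{pmatrix}0\\C'\end{pmatrix}.$$
So it contains every matrix over $\mathcal R$. Writing $A=BT^{-1}C$, we have
$$\begin{pmatrix}T&-C\\B&0\end{pmatrix}=\begin{pmatrix}1&0\\BT^{-1}&1\end{pmatrix}\begin{pmatrix}T&0\\0&A\end{pmatrix}\begin{pmatrix}1&-T^{-1}C\\0&1\end{pmatrix}.$$
The left side has entries in $\mathbb Z\Gamma$, so $\det A\ge1$ by (T2). The same argument gives $\det A^{-1}\ge1$. ∎

**Lemma 2.** *Let $E$ be an $L^2$-acyclic finite based free complex of right $\mathbb Z\Gamma$-modules. If $E\otimes_{\mathbb Z\Gamma}\mathcal R$ is acyclic, then $\rho^{(2)}(E)=0$.*

*Proof.* A chain contraction $h$ of $E\otimes\mathcal A$ gives an isomorphism $\partial+h$ from the odd part to the even part. Its class in $K_1(\mathcal A)$, and hence its determinant, does not depend on $h$. This is the usual construction of Whitehead torsion [Co, §15].

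The bounded free complex $E\otimes\mathcal R$ is acyclic, so it has a contraction over $\mathcal R$. For this choice $\partial+h$ is invertible over $\mathcal R$, and its determinant is $1$ by Lemma 1.

By (T2) and (T3), the Laplacian $\Delta$ of $E$ is invertible over $\mathcal A$, so we may also take $h=\partial^*\Delta^{-1}$. Then $\partial+h$ is the orthogonal sum, over odd $p$, of $\partial_p$ on $(\ker\partial_p)^\perp$ and the inverse of $\partial_{p+1}$ on $\ker\partial_p$. Therefore
$$0=\log\det(\partial+h)=\sum_{p\text{ odd}}(\log\det\partial_p-\log\det\partial_{p+1})=\rho^{(2)}(E).\qquad∎$$

### The ends are acyclic over $\mathcal R$

**Lemma 3.** *With local coefficients in the left $\Gamma$-module $\mathcal R$, the map $H_c^*(M;\mathcal R)\to H^*(M;\mathcal R)$ is an isomorphism.*

*Proof.* For an ordered tuple $\sigma=(\gamma_0,\dots,\gamma_k)$ of nontrivial elements of $\Gamma$, put
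$$U^\varepsilon_\sigma=\{x\in X: d(x,\gamma_ix)<\varepsilon\text{ for all }i\}.$$
These sets are open, and they are convex because the curvature is nonpositive. The group $\Gamma$ acts on tuples by conjugation and permutes the sets accordingly. Let $M_\varepsilon\subset M$ be the image of their union.

Since $M$ is complete and has finite volume, the thick parts $M\setminus M_\varepsilon$ are compact. Every compact set lies in one of them. Thus
$$H_c^*(M;\mathcal R)=\varinjlim_{\varepsilon\to0}H^*(M,M_\varepsilon;\mathcal R).$$
Put $j=m!$. By the long exact sequence of a pair, it suffices to show that the restriction
$$H^*(M_{j\varepsilon};\mathcal R)\longrightarrow H^*(M_\varepsilon;\mathcal R)\tag{1}$$
is zero for $\varepsilon<\varepsilon_0$.

Consider the Mayer–Vietoris double complex of singular chains,
$$K^\varepsilon_{k,l}=\bigoplus_{\sigma=(\gamma_0,\dots,\gamma_k)}S_l(U_\sigma^\varepsilon).$$
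It consists of free $\mathbb Z\Gamma$-modules, and its total complex maps quasi-isomorphically to the singular complex of the union. So $\operatorname{Hom}_\Gamma(K^\varepsilon,\mathcal R)$ computes $H^*(M_\varepsilon;\mathcal R)$.

We have $d(x,\gamma^jx)\le j\,d(x,\gamma x)$. Replacing each $\gamma_i$ by $\gamma_i^j\neq1$ therefore defines an equivariant map $K^\varepsilon\to K^{j\varepsilon}$, which induces (1). A subgroup of index at most $m$ contains all $j$-th powers. By (T1), this map lands in the subcomplex $K'\subset K^{j\varepsilon}$ indexed by the tuples that generate nilpotent groups. It remains to show that $\operatorname{Hom}_\Gamma(K',\mathcal R)$ is acyclic.

The stabilizer of a tuple $\sigma$ is the centralizer $Z_\sigma$ of the group $\langle\sigma\rangle$. If $U_\sigma^{j\varepsilon}$ is nonempty, it is contractible and $Z_\sigma$ acts freely on it. So the cohomology of each column of $\operatorname{Hom}_\Gamma(K',\mathcal R)$, with $k$ fixed, is a product of groups $H^*(Z_\sigma;\mathcal R)$.

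Choose $z\ne1$ in the centre of the nilpotent group $\langle\sigma\rangle$. Then $z$ lies in $Z_\sigma$ and is central there. The action of a central element on the coefficients induces the identity on group cohomology, so $1-z$ induces zero on $H^*(Z_\sigma;\mathcal R)$. But $1-z$ acts bijectively on $\mathcal R$. Hence $H^*(Z_\sigma;\mathcal R)=0$. All columns of this first-quadrant double complex are acyclic, so its total complex is acyclic. ∎

### Proof of Theorem A′

Let $F$ be the finite based free resolution of $\mathbb Z$ given by a finite classifying space. Put $F^\vee_p=\operatorname{Hom}_\Gamma(F_{n-p},\mathbb Z\Gamma)$. The $p$-th differential of $F^\vee$ is the adjoint of $\partial_{n-p+1}$. Both complexes are $\det$-$L^2$-acyclic by (T2), and
$$\rho^{(2)}(F^\vee)=(-1)^{n+1}\rho^{(2)}(F)=-\rho^{(2)}(F).$$

Triangulate $M$ and lift the triangulation to $X$. The simplicial chain complex $C_*(X)$ is a free resolution of $\mathbb Z$. So is the complex $C_c^{n-*}(X)$ of finitely supported cochains, because $X\cong\mathbb R^n$ and $\Gamma$ preserves the orientation. Both are therefore homotopy equivalent to $F$, where we convert between left and right modules by $\gamma\mapsto\gamma^{-1}$. We obtain a chain map
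$$f:\ F\xrightarrow{\ \simeq\ }C_c^{n-*}(X)\hookrightarrow\operatorname{Hom}_\Gamma(C_{n-*}(X),\mathbb Z\Gamma)\xrightarrow{\ \simeq\ }F^\vee.$$
The middle arrow is the inclusion of the homomorphisms that vanish on all but finitely many orbits of simplices. After tensoring with $\mathcal R$, the composite of the last two arrows equals the composite
$$C_c^{n-*}(M;\mathcal R)\longrightarrow C^{n-*}(M;\mathcal R)\xrightarrow{\ \simeq\ }\operatorname{Hom}_\Gamma(F_{n-*},\mathcal R).$$
This is a quasi-isomorphism by Lemma 3. So $\operatorname{cone}(f)\otimes\mathcal R$ is acyclic.

The cone is $L^2$-acyclic because $F$ and $F^\vee$ are. Lemma 2 and the additivity of $L^2$-torsion in based short exact sequences [L, Theorem 3.35] give
$$0=\rho^{(2)}(\operatorname{cone}f)=\rho^{(2)}(F^\vee)-\rho^{(2)}(F)=-2\rho^{(2)}(\Gamma).\qquad∎$$

## 3. The Novikov–Shubin bound

This section is independent of Section 2. Put $G=\mathbf G(\mathbb R)^0$ and fix $p$ in the range of Theorem B. Novikov–Shubin invariants do not change on passing to a subgroup of finite index [LRS, Theorem 3.7]. We may thus assume that $\Gamma$ is neat and contained in $G$. Put $M=\Gamma\backslash X$. We use three known results.

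**(N1) Cusps** ([B1, §17], [B2, Proposition 4.3]; see the summary in [LS, §3]). There is a decomposition $M=M_0\cup(\partial M_0\times[0,\infty))$ with $M_0$ compact. After a rescaling, the metric on the second piece is $dt^2+g_t$, where
$$g_t\le g_0,\qquad d\!\operatorname{vol}(g_t)=e^{-t}\,d\!\operatorname{vol}(g_0).$$
One rescaling serves for all cusps, since the proper rational parabolic subgroups are conjugate. We set $t=0$ on $M_0$ and also regard $t$ as a function on $X$.

**(N2) The spectrum of $X$.** Let $P_s$ be the spectral projection for $[0,s^2]$ of the Laplacian on $L^2\Omega^p(X)$. Put $N(s)=\operatorname{tr}_\Gamma P_s$, which is $\operatorname{vol}M$ times the constant pointwise trace of $P_s$. There are $c,C>0$ such that
$$N(s)\ge cs^\delta\quad\text{and}\quad N(1/s)\le Cs^{-n}\qquad\text{for small }s>0.$$
Indeed, Olbrich [O, §4] shows that the pointwise heat trace of $X$ at time $\tau\to\infty$ is asymptotic to a positive multiple of $\tau^{-\delta/2}$. Karamata's Tauberian theorem turns this into the first bound. The second bound is the usual short-time estimate $O(\tau^{-n/2})$, applied at $\tau=s^2$.

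**(N3) Analytic and cellular invariants agree** on compact manifolds with boundary [LL, §5]. We apply this to $W=\{t\le1\}\subset M$, which is a classifying space for $\Gamma$, with any fixed Riemannian metric. Let $N_W(\mu)$ be the $\Gamma$-dimension of the spectral subspace for $[0,\mu^2]$ of the Laplacian on $L^2\Omega^p(\widetilde W)$ with absolute boundary conditions. Then $N_W(0)=b_p^{(2)}(\Gamma)=0$. If $N_W(\mu)>0$ for all $\mu>0$, then
$$\widetilde\alpha_p(\Gamma)=\liminf_{\mu\to0^+}\frac{\log N_W(\mu)}{2\log\mu}.$$

Theorem B will follow from one estimate.

**Proposition 4.** *There is $C_0>0$ such that, for all small $s>0$,*
$$N_W\bigl(C_0\,s\log^2(1/s)\bigr)\ge\tfrac14N(s).$$

We cut off forms in the image of $P_s$ at a height of order $\log(1/s)$, and then compress the truncated manifold onto $W$. Steps 1 and 2 discard the forms for which these operations would cost too much.

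*Proof.* Put $D=d+d^*$, and define
$$r=(n+\delta+1)\log(1/s),\qquad w=e^{\min(t,r)},\qquad S=\{t\ge r\}\subset X.$$
The letter $C$ denotes constants independent of $s$. For a bounded $\Gamma$-invariant function $\psi\ge0$, let $\operatorname{av}(\psi)$ be its average over $M$. By (N1),
$$\operatorname{av}(w)\le Cr,\qquad \operatorname{av}(1_S)\le Ce^{-r}.$$

Each of the operators $T=P_s$, $DP_s$, $P_{1/s}$ commutes with $G$. So the pointwise trace of $TT^*$ is constant on $X$, and
$$\operatorname{tr}_\Gamma(T^*\psi T)=\operatorname{tr}_\Gamma(\psi^{1/2}TT^*\psi^{1/2})=\operatorname{av}(\psi)\operatorname{tr}_\Gamma(T^*T).\tag{2}$$
We also use Markov's inequality: the spectral projection for $(\lambda,\infty)$ of a positive equivariant operator $Q$ has trace at most $\operatorname{tr}_\Gamma(Q)/\lambda$.

*Step 1: a weighted bound.* Consider the positive operator
$$Q=P_swP_s+s^{-2}(DP_s)^*w\,(DP_s)$$
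on $\operatorname{im}P_s$. Since $(DP_s)^*DP_s\le s^2P_s$, equation (2) gives $\operatorname{tr}_\Gamma Q\le2\operatorname{av}(w)N(s)$. Let $E\subset\operatorname{im}P_s$ be the spectral subspace of $Q$ for $[0,4\operatorname{av}(w)]$. Then $\dim_\Gamma E\ge N(s)/2$. Every $\omega\in E$ is smooth and satisfies
$$\int_Xw\bigl(|\omega|^2+s^{-2}|D\omega|^2\bigr)\le Cr\|\omega\|^2.\tag{3}$$
In particular,
$$\int_S\bigl(|\omega|^2+|D\omega|^2\bigr)\le Cre^{-r}\|\omega\|^2.\tag{4}$$

*Step 2: an uncertainty principle.* Put $A=1_SP_{1/s}1_S$. By (2) and (N2), for small $s$,
$$\operatorname{tr}_\Gamma A\le Ce^{-r}s^{-n}=Cs^{\delta+1}\le N(s)/8.$$
So the spectral projection $\Pi$ of $A$ for $(\frac12,\infty)$ has trace at most $N(s)/4$.

Choose a smooth function $\varphi(t)\in[0,1]$ with $|\varphi'|\le2$ that is $0$ for $t\le r$ and $1$ for $t\ge r+1$. Put
$$V=\{\omega\in E:\Pi(\varphi\omega)=0\}.$$
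This is the kernel of a bounded equivariant map $E\to\operatorname{im}\Pi$, so $\dim_\Gamma V\ge N(s)/4$.

Let $\omega\in V$ and $u=\varphi\omega$. As $u$ is supported in $S$, we have
$$\|P_{1/s}u\|^2=\langle Au,u\rangle\le\tfrac12\|u\|^2.$$
The spectral theorem now gives
$$\|u\|^2\le2\|(1-P_{1/s})u\|^2\le2s^2\|Du\|^2.$$
By (4), $\|Du\|^2\le Cre^{-r}\|\omega\|^2$. Therefore
$$\int_{t\ge r+1}w|\omega|^2\le e^r\|u\|^2\le Crs^2\|\omega\|^2.\tag{5}$$

*Step 3: cutting off and compressing.* Choose a smooth function $\chi(t)\in[0,1]$ with $|\chi'|\le2$ that is $1$ for $t\le r+1$ and $0$ for $t\ge r+2$. Let $\omega\in V$, and let $\theta$ be either $\omega$ or its Hodge dual $*\omega$. Pointwise, $|\theta|=|\omega|$ and $|d\theta|\le|D\omega|$. Using (5) for the term $d\chi\wedge\theta$ and (3) for the others, we get
$$\int_Xw|\chi\theta|^2\le Cr\|\omega\|^2,\qquad\int_Xw|d(\chi\theta)|^2\le Crs^2\|\omega\|^2.\tag{6}$$

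Choose a diffeomorphism $h:[0,1]\to[0,r+3]$ with $h(t)=t$ near $0$ and $1\le h'\le Cr$. Define $\Phi:W\to\{t\le r+3\}$ to be the identity on $M_0$ and $(y,t)\mapsto(y,h(t))$ on the collar. Lift $\Phi$ equivariantly. Every form $\beta$ on $X$ satisfies
$$\|\Phi^*\beta\|^2_{L^2(\widetilde W)}\le Cr\int_Xw|\beta|^2.\tag{7}$$
To see this, replace the metrics on both collars by $dt^2+g_0$. On the fixed compact manifold $W$, this changes norms by a bounded factor. On the target, it does not increase the pointwise norm of a form, because $g_0\ge g_t$, and it multiplies the volume element by $e^t\le e^3w$. For the product metrics, pullback multiplies the squared $L^2$-norm by at most $\max h'\le Cr$. This proves (7).

Put $a=\Phi^*(\chi\omega)$ and $b=\Phi^*(\chi\,{*\omega})$. Both vanish on a collar of $\partial\widetilde W$. By (6) and (7), with $L=C_1r$ for a suitable constant $C_1$,
$$\|a\|,\|b\|\le L\|\omega\|,\qquad\|da\|,\|db\|\le Ls\|\omega\|.\tag{8}$$
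The integral of a top-degree form does not depend on a metric. So (4) gives, for small $s$,
$$\int_{\widetilde W}a\wedge\bar b=\int_X\chi^2|\omega|^2\ge\tfrac12\|\omega\|^2.\tag{9}$$

*Step 4: counting dimensions.* Put $\mu=5L^2s$, and suppose that $N_W(\mu)<\dim_\Gamma V$. The map $\omega\mapsto a$ is bounded, linear and equivariant. So for some nonzero $\omega\in V$, the form $a$ is orthogonal to the spectral subspace for $[0,\mu^2]$ of the Laplacian $\Delta$ on $\widetilde W$.

Write $a=d\eta+a'$ with $\eta=d^*\Delta^{-1}a$ and $a'=d^*d\Delta^{-1}a$. The form $a'$ is coclosed, satisfies $da'=da$, and is orthogonal to the same spectral subspace. By the spectral theorem,
$$\|\eta\|\le\|a\|/\mu,\qquad\|a'\|\le\|da\|/\mu.$$
We may integrate $d\eta\wedge\bar b$ by parts, because $\widetilde W$ is metrically complete and $b$ vanishes near its boundary. With (8), this yields
$$\Bigl|\int_{\widetilde W}a\wedge\bar b\Bigr|\le\|\eta\|\,\|db\|+\|a'\|\,\|b\|\le\frac{2L^2s}{\mu}\|\omega\|^2=\tfrac25\|\omega\|^2.$$
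This contradicts (9). Hence $N_W(5L^2s)\ge\dim_\Gamma V\ge N(s)/4$. ∎

### Proof of Theorem B

Let $\mu=C_0s\log^2(1/s)$. As $s\to0$, we have $\mu\to0$ and $\log\mu/\log s\to1$. Proposition 4 and (N2) give $N_W(\mu)\ge cs^\delta/4$. By (N3), $\widetilde\alpha_p(\Gamma)\le\delta/2$.

Since $\delta\ge1$, the degree $q=\lfloor n/2\rfloor$ lies in the stated range. As the $\mathbb Q$-rank is one, $\operatorname{rank}_{\mathbb C}G=\operatorname{rank}_{\mathbb C}M_{\mathbf P}+1$. A compact torus of $M_{\mathbf P}$ embeds in $G$, so its dimension is at most $\operatorname{rank}_{\mathbb C}K$. Finally, $d(N_P)\ge1$ because $N_P$ is a nontrivial simply connected nilpotent group. Therefore
$$\delta\le\delta(M_{\mathbf P})+1\le\delta(M_{\mathbf P})+d(N_P).\qquad∎$$

**Remark (the bound is attained).** Take $\mathbf G=\mathrm{SL}_2\times\mathrm{SO}(x_1^2+x_2^2+x_3^2-7x_4^2)$. It has $\mathbb Q$-rank one, $n=5$ and $\delta=1$. It has an arithmetic subgroup $\Gamma_1\times\Gamma_2$, where $\Gamma_1$ is nonabelian free and $\Gamma_2$ is a closed hyperbolic 3-manifold group. The cellular Laplacians of $\Gamma_1$ have a gap above zero, and their only kernel is in degree one. So, by [O], $\widetilde\alpha_2(\Gamma_1\times\Gamma_2)=\widetilde\alpha_1(\Gamma_2)=\frac12$.

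**Remark (a step that is avoided).** The argument in the arXiv version of [K] replaces a cusp group by the direct product of its nilpotent and Levi parts. It does so by a proportionality principle that requires a metric invariant under both groups. Such a metric need not exist. For $\mathrm{SL}_2$ over a cubic field with one complex place, the cusp group is virtually $\mathbb Z^3\rtimes\mathbb Z$ and has exponential growth, while the direct product is virtually $\mathbb Z^4$. The proof above makes no such comparison and covers these cases.
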